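# Logarithmic fractality of magnetic hierarchical deposition: a proof in all dimensions and exact amplitudes on a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the deposition of blocks that have linear size $\lambda^{-n}$ in generation $n$ and carry interacting Ising spins. Simulations and approximate arguments on a line have indicated that the surface is a logarithmic fractal, gaining a constant length per generation. We prove this law for every coupling $K$, every reduced chemical potential $\Phi$, every integer $\lambda\ge3$ and every substrate dimension. The increment converges almost surely and exponentially fast to a positive constant. On a line this constant is analytic in $K$ and $\Phi$, and we determine it in three regimes. In the ferromagnetic regime we prove the known estimate, with an error term. For sparse vacancies we obtain the leading amplitude at all couplings. Its antiferromagnetic coefficient, previously reported to be exactly $\sqrt{13}-3=0.60555\ldots$, is the transcendental number $0.6048197\ldots$. For weak interactions we find the exact $K^2$ term. For $\lambda=3$ it changes sign at $\Phi\approx-1.227$, and not at the mean-field value $-\ln2$.

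## I. Introduction

Growth models of the Eden and diffusion-limited type [1,2] acquire a tunable morphology when their particles carry spins [3]. The price is that successive deposition events become correlated, so that even the simplest geometric quantities usually have to be simulated. Our first goal is to show that in hierarchical deposition these correlations can be controlled at any interaction strength.

Hierarchical deposition produces logarithmic fractals, whose length or area gains a fixed amount in each generation. Indekeu and Fleerackers calculated this amount for independent blocks [4], and later studies of coastlines, percolation and visibility networks also treat independent blocks [5,6]. Posazhennikova and Indekeu introduced the magnetic model [7]. They concluded that the logarithmic law survives the interactions, on the basis of simulations on a line up to generation 15, a mean-field formula and arguments for limiting cases. To our knowledge no proof has been given at any nonzero coupling. We give one at all couplings and in all dimensions. Our second goal is to calculate the amplitude on a line without factorization assumptions, which corrects two of the predictions of Ref. [7].

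## II. Model

We use the rules of Ref. [7] on a non-magnetic substrate $[0,1]^d$, with integer $\lambda\ge3$ and finite real $K,\Phi$. In generation $n$ the substrate is divided into $N_n=\lambda^{dn}$ sites. These are visited in lexicographic order, which is left to right for $d=1$. Site $i$ receives a cube of side $\lambda^{-n}$ with spin $s_i=\pm1$, or a vacancy $s_i=0$, with probability

$$p(s|h_i)=\frac{e^{Kh_is+\Phi s^2}}{1+2e^\Phi\cosh Kh_i}.\tag{1}$$

Here $h_i$ is the sum of the spins of the blocks, already present, that would share part of a face with the new cube. We write

$$\eta_i=s_i^2,\qquad v_m=\frac1{1+2e^\Phi\cosh mK},\qquad P=1-v_0 .$$

Since $|h_i|\le2d+1$, the probabilities (1) have a minimum $p_*>0$.

Let $L_n$ be the exposed length or area after generation $n$, outer sides included. Omitting those sides changes $\Delta L_n=L_n-L_{n-1}$ only by $O(\lambda^{-n})$. If $z_i$ is the number of lateral contacts of the new cube, then

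$$\Delta L_n=\frac1{N_n}\sum_i2\eta_i(d-z_i).\tag{2}$$

**Walls are permanent.** Suppose two adjacent columns first differ in occupation in generation $m$. Later deposits add less than $\lambda^{-m}/(\lambda-1)$ to the lower column. The wall between them therefore keeps a height of at least

$$\lambda^{-m}\,\frac{\lambda-2}{\lambda-1}.\tag{3}$$

Every later block at the foot of this wall touches the same generation-$m$ block, whose spin we call the *wall spin*. No later block on the upper side touches anything across the wall.

**Terraces are independent.** A *terrace* is a maximal face-connected set of columns of equal height. Its *type* $\tau$ consists of:

- its shape in lattice units, up to translation;
- the top spin of each column, taken as zero on bare substrate;
- a label for each boundary face, equal to the wall spin if the neighbour is higher and to zero otherwise.

The types form a countable set. By the preceding paragraph, terraces evolve independently, by a rule that depends only on their type. In each generation a terrace splits into its connected components of occupied sites and of vacant sites.

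## III. Arbitrary coupling: renewal at isolated blocks and asymptotic fractal

**Result 1.** *For all $d\ge1$, $\lambda\ge3$, $K$ and $\Phi$ there are non-random constants $\theta<1$ and $\Delta L_\infty$ such that, almost surely,*

$$\Delta L_n=\Delta L_\infty+O(\theta^n),\qquad \Delta L_\infty\ge d\,(1-2/\lambda)\,p_*>0 .\tag{4}$$

*In particular, $L_n-n\Delta L_\infty$ converges almost surely. For $d=1$, the amplitude $\Delta L_\infty$ is real analytic on the whole $(K,\Phi)$ plane.*

To prove this we follow the terrace that contains a uniformly chosen point, as is customary for branching and fragmentation processes [8,9]. Its type is a Markov chain. The transition probability $Q(\tau,\tau')$ is the expected fraction of a terrace of type $\tau$ that is covered by offspring of type $\tau'$.

**Renewal.** Let $\tau^\circ$ be the type of a single up block whose neighbours are all lower. With probability $(1-2/\lambda)^d$, the chosen point falls on a site whose $2d$ neighbours lie in the same column of the previous generation. By successive conditioning, that site receives an up block and its neighbours stay vacant with probability at least $p_*^{2d+1}$. Hence, however large or ordered the terrace may be,

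$$Q(\tau,\tau^\circ)\ge\delta\equiv(1-2/\lambda)^d\,p_*^{2d+1}.\tag{5}$$

This is Doeblin's condition. If $\Pi$ is the kernel that always jumps to $\tau^\circ$, then $Q-\delta\Pi$ is $1-\delta$ times a stochastic kernel. It follows that $Q$ has a unique stationary law $\pi$, and that for $|g|\le M$,

$$\pi g=\delta\sum_{k\ge0}\big[(Q-\delta\Pi)^kg\big](\tau^\circ),\qquad |Q^kg-\pi g|\le2M(1-\delta)^k .\tag{6}$$

**Self-averaging.** Consider a density $A_n=N_n^{-1}\sum_i\varphi_i$ with $|\varphi_i|\le M$. We allow $\varphi_i$ to depend on the type of the terrace carrying $i$, the position of $i$ on it, and the generation-$n$ outcomes on it. Equation (2) has this form. Let $g(\tau)$ be the expectation of $\varphi_i$ at a uniformly chosen site of a terrace of type $\tau$.

Condition on the landscape in generation $m<n$. Then $A_n=\sum_T|T|\,Y_T$, where $T$ runs over the terraces of that generation and $|T|$ is the base volume. The $Y_T$ are independent, bounded by $M$, and have means $(Q^{n-m-1}g)(\tau_T)$. Therefore

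$$E(A_n-\pi g)^2\le4M^2(1-\delta)^{2(n-m-1)}+M^2E\sum_T|T|^2 .$$

The last expectation is the mean volume of the chosen terrace. This volume never increases, and by (5) it is at least halved in each generation with conditional probability at least $\delta$. Its mean is thus at most $(1-\delta/2)^m$.

Taking $m=\lfloor n/2\rfloor$ gives $\sum_n\theta^{-n}E|A_n-\pi g|<\infty$ for any $\theta>(1-\delta/2)^{1/4}$. This proves the convergence in (4), with $\Delta L_\infty$ given by the series (6). From now on we write $\langle\varphi\rangle=\pi g$ for the limiting density.

**Positivity.** In generation $m$ there are $d(1-1/\lambda)N_m$ pairs of adjacent sites that share a column of the previous generation. Each pair creates a wall with probability at least $p_*$. By (3), that wall keeps an area of at least $N_m^{-1}(\lambda-2)/(\lambda-1)$. Thus $EL_n\ge nd(1-2/\lambda)p_*$, which gives the lower bound in (4).

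**Analyticity for $d=1$.** Fix a real point $(K,\Phi)$, with its values of $p_*$ and $\delta$. Choose a complex neighbourhood in which each vector $p(\cdot|h)$ moves by at most $p_*/2$ in $\ell^1$ norm. The complex weights still sum to one.

Along a terrace the outcomes form a Markov chain with $3\times3$ transition matrices $M_i$. At the real point all their entries are at least $p_*$, so they contract row vectors of zero sum by a factor $1-3p_*$. Throughout the neighbourhood they contract such vectors by a factor $1-2p_*$. The marginals $\mu_i=\mu_{i-1}M_i$ have unit sum, so for any fixed probability vector $u$,

$$\|\mu_i-u\|_1\le(1-2p_*)\|\mu_{i-1}-u\|_1+3 .$$

The marginals are therefore bounded independently of the terrace.

An offspring terrace of $\ell$ sites at a given position is determined by the outcomes on those sites and on the two adjacent ones. Sum over all other outcomes first. The total absolute weight of such offspring is then at most a constant times $(1-p_*/2)^\ell$. A parent with $N$ sites offers at most $N$ positions, and the offspring covers a fraction $\ell/N$ of it. Summing over $\ell$, we see that the rows of $Q$ are uniformly bounded in $\ell^1$.

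Each row is a finite sum of holomorphic terms. By Cauchy's estimates, $Q$ is therefore holomorphic as an operator on bounded functions. The same holds for $g$ whenever $\varphi_i$ involves no outcomes other than $s_{i-1}$ and $s_i$. Since $\|Q-\delta\Pi\|=1-\delta$ at the real point, the series (6) converges uniformly nearby. All such densities, including $\Delta L_\infty$, are thus analytic. This completes the proof.

The proof of (4) used only that the deposition probabilities are positive functions of the touching spins. It therefore also covers an external field or a biquadratic coupling. Since $\pi$ is unique, the amplitude does not depend on the initial spin of the substrate.

**Bookkeeping on a line.** In the remaining sections $d=1$. We write $h_i=b_i+l_i+r_i$ for the bottom, left and right contacts, with zero for an absent contact. Bare sites have density at most $(1-2p_*)^{n-1}$ and disappear in the limit.

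Let $v=\langle1-\eta\rangle$ be the vacancy density. Let $\omega$ and $\nu$ be the densities of old and new walls. The first sites of terraces have density $\omega$, and so do the last sites. Counting walls as in Ref. [4] gives $\lambda\omega=\omega+\nu$. Each new wall borders a vacancy, so $\nu\le2v$, and

$$\nu=(\lambda-1)\omega,\qquad\omega\le v.\tag{7}$$

The length $L_n$ equals one plus twice the total descent of the profile from left to right. A vacancy with a left contact creates or deepens a descent by $\lambda^{-n}$. A vacancy on the upper edge of an old descent reduces it by the same amount. Let $e_i=1$ if $i$ is a last site with $r_i=0$, and $e_i=0$ otherwise. Then

$$\Delta L_\infty=2\big\langle v_{|h_i|}\,(l_i^2-e_i)\big\rangle.\tag{8}$$

## IV. Ferromagnetic regime: amplitude set by isolated vacancies

Reference [7] estimated the amplitude at large $K$ by treating the vacancies as a dilute gas on an aligned background. To justify this one has to show that domain boundaries do not accumulate over the generations.

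**Result 2.** *At fixed $\Phi$ and for $K\to+\infty$,*

$$\Delta L_\infty=2e^{-2K-\Phi}+O(e^{-4K}).\tag{9}$$

Call a site *conflicted* if $l_i=-b_i$ or $r_i=-b_i$, and *flipped* if $s_i=-b_i$. Let $c$ and $f$ be the corresponding densities, and let $f_0$ be the density of unconflicted flipped sites. An unconflicted site has $h_ib_i\ge1$, and it has $h_ib_i\ge2$ if $l_i\neq0$. Sites with $l_i=0$ have density at most $\omega+v\le2v$. Hence

$$f_0\le e^{-4K}+2ve^{-2K},\qquad v\le v_2+2vv_1+c.\tag{10}$$

Associate with each terrace the word formed by its left label, its top spins and its right label, omitting zero labels. Let $D$ be the number of sign changes in the old words per new site.

Subdividing the columns does not change the number of sign changes, and neither does splitting a terrace into its offspring. Updating a top spin raises this number by at most two. It can do so only if the site flips while neither adjacent letter equals $-b_i$, and such a site is unconflicted. Therefore $\lambda D\le D+2f_0$, so that $D\le f_0$.

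A conflicted site either borders an old sign change or follows a flipped site. Each old sign change accounts for at most one such site, so $c\le D+f$. A site with $r_i\ne-b_i$ has $h_ib_i\ge0$ and flips with probability at most $1/2$, so $f\le f_0+D+c/2$. Together these give $c\le6f_0$. Inserting this in (10), we find

$$\omega\le v=O(e^{-2K}),\qquad c=O(e^{-4K}).$$

We now evaluate (8). The conflicted sites contribute $O(e^{-4K})$, and the others fall into four classes:

- Sites that are not last and have $l_i\ne0$ have density $1-O(e^{-2K})$, weight one and $|h_i|=2$.
- Sites that are not last and have $l_i=0$ have weight zero.
- Last sites with $l_i\neq0$ contribute $O(\omega v_2)$.
- Last sites with $l_i=0$ follow a vacancy on a next-to-last site. Their density is at most $\omega v_1+c$, so they contribute $O(\omega v_1^2+c)$.

Since $v_1=O(e^{-K})$, the total is $2v_2+O(e^{-4K})$, which is (9).

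## V. Antiferromagnetic regime and sparse vacancies: a transcendental frustration density

For large $\Phi$ the amplitude is governed by the density $F$ of frustrated sites, those with $h_i=0$. We can calculate it at every coupling. Put $a=\tfrac12\tanh2K$, and for $a\ne0$ define

$$x_k=a^{\lambda^k},\qquad W_0=1,\qquad W_k=\frac{a^2x_{k-1}}{\lambda(x_k-a)(1-ax_k)}\,W_{k-1},$$

$$S_1=\sum_{k\ge0}W_kx_k(1-x_k),\qquad S_2=\sum_{k\ge0}W_k(1-x_k)^2 .$$

**Result 3.** *As $\Phi\to\infty$, uniformly in $K$,*

$$\Delta L_\infty=2\big[Fv_0+(1-F)v_2\big]+O(e^{-2\Phi}),\tag{11}$$

*where $F=1/2$ for $a=0$, and otherwise*

$$F=1-\frac1{2a}+\frac{1-2a}{2a^2}\,\frac{S_1}{S_2}.\tag{12}$$

*For every algebraic $a\neq0$ in $[-\tfrac12,\tfrac12)$, the number $F$ is transcendental. In particular, for $\lambda=3$, $K\to-\infty$ and $\Phi\to\infty$,*

$$\Delta L_\infty\sim\frac{2F}{2e^\Phi+1},\qquad F=0.6048197\ldots\tag{13}$$

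**Closed equations.** Let $\varepsilon=v_0$, which bounds every vacancy probability. Call a site *regular* if it is neither bare, first nor last, and follows an occupied site. By (7), the other sites have density at most $3\varepsilon$.

Let $\sigma_i$ be the top spin after site $i$ has been visited. At a regular site $h_i=\sigma_{i-1}+b_i\in\{0,\pm2\}$, so $\tanh Kh_i=ah_i$, as in Glauber's chain [10]. Consequently

$$E[\sigma_i\mid\text{past}]=a(\sigma_{i-1}+b_i)+\xi_i,\tag{14}$$

with $|\xi_i|\le2\varepsilon$ at regular sites and $|\xi_i|\le2$ elsewhere. The spatial average of $E|\xi_i|$ is asymptotically at most $8\varepsilon$.

Let $C_n(j)$, $X_n(j)$ and $B_n(j)$ be the spatial averages of $E\sigma_i\sigma_{i+j}$, $E\sigma_ib_{i+j}$ and $Eb_ib_{i+j}$ in generation $n$. The bottom spins are the previous top spins, each repeated $\lambda$ times. Hence $B_n=\mathcal IC_{n-1}+o(1)$ at each fixed distance, where

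$$(\mathcal IC)(\lambda m+k)=(1-k/\lambda)\,C(m)+(k/\lambda)\,C(m+1),\qquad0\le k<\lambda .$$

Recursions of this kind also arise in expansion-modification systems [11,12]. By (14), the functions $C_n,X_n,B_n$ satisfy, for $j\ge1$,

$$X(j)=aX(j+1)+aB(j),\qquad C(j)=aC(j-1)+aX(j),\qquad C(0)=1,\tag{15}$$

with errors of at most $8\varepsilon+o(1)$.

**Stability.** First drop the errors. Starting from a sequence $C$ with $C(0)=1$ and $|C|\le1$, form $B=\mathcal IC$ and take the bounded solution of (15). Since $|a|\le1/2$, this gives a new sequence of the same kind.

Suppose two inputs differ by at most $\rho j$ at each distance $j$. Their $B$'s then differ by at most $\rho j/\lambda$. Their $X$'s differ by at most

$$\sum_{k\ge0}2^{-k-1}\rho\,(j+k)/\lambda=\rho\,(j+1)/\lambda .$$

By induction on $j$, the outputs differ by at most $\rho j/\lambda$. The map is thus a contraction in the complete metric $\sup_{j\ge1}|C(j)-\tilde C(j)|/j$. It has a unique fixed point, which we denote by $C,X,B$.

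Now restore the errors and set

$$\rho=\sup_{j\ge1}\,j^{-1}\limsup_{n\to\infty}|C_n(j)-C(j)|\le2 .$$

The same estimates hold for the upper limits, with an extra $16\varepsilon$ for $X$ and an extra $32\varepsilon$ for $C$. Thus $\rho\le\rho/\lambda+32\varepsilon$, and $\rho\le48\varepsilon$ for every $K$.

A regular site is frustrated when $\sigma_{i-1}b_i=-1$. Such sites therefore have density $F+O(\varepsilon)$, where

$$F=\frac{1-X(1)}2,\qquad\text{so that}\qquad C(1)=2a(1-F).\tag{16}$$

In (8) the regular sites have weight one and the others contribute $O(\varepsilon^2)$. This proves (11). For $a=0$ we have $X=0$ and $F=1/2$.

**Solution.** Eliminating $X$ from (15) gives

$$(1+a^2)C(j)-a\,[C(j-1)+C(j+1)]=a^2B(j),\qquad j\ge1 .$$

For the generating functions $G(x)=\sum_{j\ge0}C(j)x^j$ and $G_B(x)=\sum_{j\ge0}B(j)x^j$ this reads

$$(x-a)(1-ax)\,G(x)=x-a-aC(1)x+a^2x\,G_B(x).$$

Introduce

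$$y(x)=(1-x)\sum_{j\ge1}[C(j-1)-C(j)]\,x^{j-1},\qquad w=y(0)=1-C(1).$$

This function is analytic in the unit disc, and $(1-x)^2G=1-x-xy(x)$. Interpolation divides each difference of $C$ into $\lambda$ equal parts, so $(1-x)^2G_B=1-x-xy(x^\lambda)/\lambda$. Substitution yields the Mahler equation

$$(x-a)(1-ax)\,y(x)=U(x)+\frac{a^2}{\lambda}\,x\,y(x^\lambda),\tag{17}$$

$$U(x)=(1-2a)\,x(1-x)-aw\,(1-x)^2 .$$

The unknown $w$ is fixed by the vanishing of the left side at $x=a$, as in the kernel method [13]. Set $x=x_0=a$, and use (17) at $x_1,x_2,\ldots$ to eliminate $y(x_1),y(x_2),\ldots$ in turn. The remainder tends to zero, and we obtain

$$0=\sum_{k\ge0}W_kU(x_k)=(1-2a)S_1-awS_2 .$$

For $k\ge1$ we have $|x_k-a|\ge\frac34|a|$ and $|1-ax_k|\ge\frac{15}{16}$. Hence $|W_k/W_{k-1}|\le\frac{64}{135}|ax_{k-1}|$, the series converge uniformly, and $\sum_{k\ge1}|W_k|<0.13$. In particular $S_2>\frac14-0.13\,(\frac98)^2>0$. Solving for $w$ and using (16) gives (12).

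For $\lambda=3$ and $a=-1/2$ the weights are

$$W_1=-\frac{16}{135},\quad W_2=-\frac{16384}{782595}\,W_1,\quad W_3=-8.077\times10^{-7},\quad|W_4|<10^{-14}.$$

They give $S_1=-0.73333819$ and $S_2=2.10249014$. Then $F=2+4S_1/S_2$ has the value stated in (13).

**Transcendence.** We use two theorems of Nishioka. Let $\mathbf f$ be a vector of power series with algebraic coefficients that converge in the unit disc. Suppose that $\mathbf f(x)=\mathcal A(x)\mathbf f(x^\lambda)$, with $\mathcal A$ an invertible matrix over $\overline{\mathbb Q}(x)$.

1. Let $\alpha$ be algebraic with $0<|\alpha|<1$, and suppose no $\alpha^{\lambda^k}$, $k\ge0$, is a pole of $\mathcal A$ or $\mathcal A^{-1}$. Then the transcendence degree of $\mathbf f(\alpha)$ over $\overline{\mathbb Q}$ equals that of $\mathbf f(x)$ over $\overline{\mathbb Q}(x)$ [14].
2. A component of $\mathbf f$ that is an algebraic function is rational [15].

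Let $a\ne0$ be algebraic, and suppose that $F$ is algebraic too. Then $w$ is algebraic, and by recursion from (17) so are all Taylor coefficients of $y$. The vector $(y,1)$ satisfies a system of the above form, in which $\mathcal A$ and $\mathcal A^{-1}$ have no poles other than $0$, $a$ and $1/a$. We may therefore take $\alpha=a^\lambda$. Equation (17) at $x=a$ shows that $y(\alpha)=-\lambda U(a)/a^3$ is algebraic. By the two theorems, $y$ is rational.

If $y$ had a nonzero pole, then by (17) every $\lambda$th root of that pole would also be a pole. Iterating would produce infinitely many poles. So $y$ is a polynomial, say of degree $m$. If $m\ge1$, the two sides of (17) have the unequal degrees $m+2$ and $\lambda m+1$. If $m=0$, comparing the coefficients of $x^2$ forces $a=1/2$. This value was excluded, and the proof is complete.

Reference [7] gives $\sqrt{13}-3=0.6055513\ldots$ as the exact coefficient in (13). Its self-consistency equation treats the frustration of a site as independent of the site's position on the underlying block and of the spins in the layer below. The resulting error is $0.12\%$, which is within the $0.5\%$ accuracy of the simulations reported there. By Result 3, no polynomial equation with rational coefficients can give the true value.

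## VI. Weak-interaction regime near $K=0$: exact curvature of $\Delta L(K)$

**Result 4.** *With $q=2P(1-P)$ and $\kappa=\lambda-1$, at fixed $\Phi$,*

$$\Delta L_\infty=\frac{\kappa q}{\kappa+q}+\frac{q\,\big[2\kappa^2(1-2P-P^2)-\kappa qP(3-2P)-q^2\big]}{4(\kappa+q)^2}\,K^2+O(K^3).\tag{18}$$

The first term is the result of Ref. [4]. To derive the second, put $t=qK^2/4$. The occupation probability of a site is $P+th_i^2+O(K^4)$. By the analyticity proved in Sec. III, any density multiplied by $t$ may be evaluated at $K=0$, with an error $O(K^3)$. We omit such errors below.

At $K=0$ the occupations are independent, and the spins of distinct blocks are fair signs independent of the geometry. We may then replace $h_i^2$ by the number of contacts. Its mean is $1+P$ at a site that is neither first nor last. At the ends of a terrace the means are:

| | Neighbouring terrace lower | Neighbouring terrace higher |
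|---|---|---|
| First site | $1$ | $2$ |
| Last site | $1+P$ | $2+P$ |

By reflection symmetry, each of these four classes has density $\omega/2$.

The density of occupied sites that are not last is therefore

$$H=P(1-\omega)+t\big[(1-2\omega)(1+P)+\tfrac32\omega\big].$$

Conditioning on the left neighbour gives the densities of new descending and ascending walls,

$$\nu_\downarrow=(1-P)H-tP\big(2-\tfrac32\omega\big),\qquad
\nu_\uparrow=P(1-\omega-H)+t(1-P)\big(1-\tfrac12\omega\big).$$

Their sum is $\nu=q(1-\omega)+tA$. Here, with $\omega_0=q/(\kappa+q)$,

$$A=(1-\omega_0)(2-4P-2P^2)+\omega_0(1-P)(1-2P).$$

Equation (7) now gives $\omega=(q+tA)/(\kappa+q)$.

The old walls also change height. According to the table, the site at the foot of a wall has on average one more contact than the site at its top. These walls therefore contribute $-t\omega_0$, and

$$\Delta L_\infty=\kappa\omega-t\omega_0=\frac{\kappa q}{\kappa+q}+t\,\frac{\kappa A-q}{\kappa+q}.$$

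Inserting $A$ gives (18).

For $\lambda=3$ the coefficient of $K^2$ is

$$\frac{P(1-P)\,\big(2-4P-6P^2+7P^3-3P^4\big)}{2\,(1+P-P^2)^2}.\tag{19}$$

The quartic in the numerator has derivative $-4-3P(4-7P+4P^2)$, which is negative on $[0,1]$. It thus has a single zero there, at

$$P_c=0.36950\ldots,\qquad\Phi_c=\ln\frac{P_c}{2(1-P_c)}=-1.227\ldots$$

The non-interacting model is a strict local minimum of $\Delta L_\infty(K)$ for $\Phi<\Phi_c$, and a strict local maximum for $\Phi>\Phi_c$. The mean-field argument of Ref. [7] places this change near $P=1/2$, that is, near $\Phi=-\ln2$. It predicts the wrong type of extremum for $\Phi_c<\Phi<-\ln2$.

The two exact expansions can be checked against each other. For $P\to1$ the coefficient (19) behaves as $-e^{-\Phi}$. Equation (11), with $F=1/2+O(K)$, gives the same coefficient.

## VII. Conclusions

We have proved that magnetic hierarchical deposition produces a logarithmic fractal at every finite coupling and chemical potential, in every substrate dimension, for every integer $\lambda\ge3$. The reason is geometric. Walls never disappear, and a block surrounded by vacancies starts a copy of the process that is independent of the rest of the landscape. This renewal has positive probability however strong the interactions are.

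On a line the amplitude has no singularity in $K$ or $\Phi$. We have established its ferromagnetic asymptotics, its leading sparse-vacancy form at all couplings, and its curvature at zero coupling. The last two results replace the antiferromagnetic coefficient $\sqrt{13}-3$ by a transcendental number and move the change of extremum from $\Phi=-\ln2$ to $\Phi\approx-1.227$.

At general $(K,\Phi)$ we have the convergent series (6) but no closed form. We have not treated $\lambda=2$, and whether the amplitude is analytic for $d\ge2$ remains open.

## References

[1] M. Eden, in *Proc. Fourth Berkeley Symposium on Mathematical Statistics and Probability*, Vol. 4, p. 223 (1961).

[2] T. A. Witten and L. M. Sander, Phys. Rev. Lett. **47**, 1400 (1981).

[3] M. Ausloos, N. Vandewalle and R. Cloots, Europhys. Lett. **24**, 629 (1993).

[4] J. O. Indekeu and G. Fleerackers, Physica A **261**, 294 (1998).

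[5] J. Berx, E. Bervoets, C. V. Giuraniuc and J. O. Indekeu, *Coastlines and percolation in a model for hierarchical random deposition*, arXiv:2104.00373.

[6] J. Berx, *Hierarchical deposition and scale-free networks: a visibility algorithm approach*, arXiv:2202.05125.

[7] A. I. Posazhennikova and J. O. Indekeu, *Magnetic hierarchical deposition*, arXiv:1406.1229.

[8] R. Lyons, R. Pemantle and Y. Peres, Ann. Probab. **23**, 1125 (1995).

[9] J. Bertoin, *Random Fragmentation and Coagulation Processes* (Cambridge University Press, 2006).

[10] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[11] W. Li, Phys. Rev. A **43**, 5240 (1991).

[12] R. Salgado-García and E. Ugalde, *Exact scaling in the expansion-modification system*, arXiv:1202.2549.

[13] H. Prodinger, *The kernel method: a collection of examples*, Sém. Lothar. Combin. **50**, B50f (2004).

[14] Ku. Nishioka, J. Reine Angew. Math. **407**, 202 (1990). We use the form stated as Théorème 1.1 in B. Adamczewski and C. Faverjon, arXiv:1508.07158.

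[15] Ku. Nishioka, *Mahler Functions and Transcendence*, Lecture Notes in Mathematics 1631 (Springer, 1996), Theorem 5.1.7.
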